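\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{H}}
\DeclareMathOperator{\ima}{im}

\begin{document}

\title[A mean value proof of the Garland method]{A mean value proof of the poset and cubical versions of the Garland method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garland's method deduces the vanishing of real cohomology from spectral gaps of link graphs. Babson and Welker extended it to a class of posets, and thereby to cubical complexes, by comparing two complexes of Hilbert spaces. In this work we derive their theorem in a few lines from one linear identity: a cocycle is a fixed multiple of the sum of its averages over the links. The simplicial and cubical cases follow by counting faces, and a small gap in one link may be compensated by large gaps in others. Finally we show by examples in which sense the theorem holds for infinite complexes.
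\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gar} Garland showed that a real cohomology group of a finite simplicial complex vanishes once certain link graphs have large enough spectral gaps. Babson and Welker \cite{BW} carried this over to what they call Garland posets. Their main result \cite[Theorem 2.2 with Proposition 3.4]{BW} says that the global complex of such a poset is exact if every link graph has spectral gap greater than $(n_0-n_{010})/n_0$, where $n_0$ and $n_{010}$ are incidence constants of the poset. For cubical complexes it shows that the cohomology is generated by classes of link components and of transversals.

In this note we give a simpler proof. The argument in \cite{BW} places the global complex inside a larger local complex and proves that the latter is exact. It then evaluates three quadratic forms by a diagram calculus and combines them with a multiplier chosen to cancel the cross terms. We instead solve the cocycle equation for one of its terms and average. This gives the pointwise identity \eqref{eq:mean}, and one inner product completes the proof of Theorem~\ref{thm:main}. No local complex and no norm of a coboundary enters. In particular we do not use the abstract comparison \cite[Theorem 2.2]{BW}. Taken alone, that statement has a three-line proof, which we do not claim to shorten. The work in \cite{BW} lies in verifying its hypothesis, and this is what we replace.

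Testing a cocycle against the gap of each link is Garland's idea and is common to all versions of the method (see e.g., \cite{BS,Z,GW}). For simplicial complexes \eqref{eq:mean} is what remains, on cocycles, of the decomposition of the upper Laplacian into link Laplacians (see \cite[\S3]{GW}). The view of cocycles as eigenvectors of a signed walk can be found in \cite{PR,JZ}. Adding the gaps over the faces of a cell goes back to \.Zuk \cite{Z}; see also \cite[\S7]{IN}. Transversal links and the description of link edges by triples are taken from \cite{BW}. Other abstract approaches treat finite simplicial complexes by interlacing \cite{L} and unsigned walks on posets \cite{KT}. We know of no proof for Garland posets or cubical complexes other than the one in \cite{BW}.

The whole argument is in \S\ref{sec:2}. It is applied to Garland posets in \S\ref{sec:3} (Proposition~\ref{prop:poset}), and to simplicial (Corollary~\ref{cor:simplicial}) and cubical (Corollary~\ref{cor:cubical}) complexes in \S\ref{sec:4}. Two routine lemmas are proved in \S\ref{sec:5}, where for completeness we also recover the intermediate statements of \cite{BW}. In \S\ref{sec:6} we consider moment angle complexes and infinite complexes.

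\section{Link Structures}
\label{sec:2}

Let $S^0$ and $S^1$ be sets with an incidence relation $b<c$ and a sign $w_{bc}=\pm1$ for each incidence. We assume that each $c\in S^1$ lies above finitely many $b\in S^0$, and that the number $d(b)$ of $c>b$ is finite and positive. Write $Z$ for the Hilbert space of {\sf cocycles}, the functions $\phi:S^0\to\RR$ with
$$\|\phi\|^2=\sum_b d(b)\phi(b)^2<\infty\qquad\text{and}\qquad\sum_{b<c}w_{bc}\,\phi(b)=0\ \text{ for all }c\in S^1.$$
A {\sf wedge} is a triple $(b,c,b')$ with $b<c>b'\neq b$. We read $(b,c,b')$ and $(b',c,b)$ as the two directions of an edge joining $b$ and $b'$.

\begin{Definition}
A {\sf link structure} is a family $(\Gamma_a)_{a\in S^{-1}}$ of finite connected graphs, called links, with vertices in $S^0$ and wedges as edges. We write $a<b$ if $b$ is a vertex of $\Gamma_a$. We require signs $w_{ab}=\pm1$ for $a<b$ and numbers $n_0\geq1$ and $n_{010}$ such that:
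\begin{itemize}
\item[(L1)] every $b\in S^0$ is a vertex of exactly $n_0$ links,
\item[(L2)] every wedge is an edge of exactly $n_{010}$ links,
\item[(L3)] if $a<b<c$ then $\Gamma_a$ has exactly one edge $(b,c,b')$, and for this edge $w_{ab}w_{bc}=-w_{ab'}w_{b'c}$.
\end{itemize}
\end{Definition}

Let $e_a(b)=w_{ab}$ if $a<b$ and $e_a(b)=0$ otherwise. Then $e_a$ is a cocycle, since by (L3) the terms of each equation cancel in pairs. Also by (L3), a vertex $b$ of $\Gamma_a$ has degree $d(b)$. So averaging over neighbors,
$$(M_af)(b)=\frac1{d(b)}\sum_{(b,c,b')\in\Gamma_a}f(b'),$$
is a self-adjoint operator of norm one for the weights $d$, and it fixes the constants. Write $\lambda_a$ for its second largest eigenvalue. Then $\alpha_a=1-\lambda_a$ is the {\sf spectral gap} of the normalized Laplacian of $\Gamma_a$.

\begin{thm}\label{thm:main}
If a link structure has $\sum_{a<b}\lambda_a<n_{010}$ for every $b\in S^0$, then no nonzero cocycle is orthogonal to all $e_a$. In particular this holds if $\alpha_a>\frac{n_0-n_{010}}{n_0}$ for every $a$.
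\end{thm}

\begin{proof}
Let $\phi\in Z$ and let $\phi_a$ be the function $b\mapsto w_{ab}\phi(b)$ on $\Gamma_a$. Fix $b$, solve the cocycle equation at each $c>b$ for $\phi(b)$, and add:
$$d(b)\,\phi(b)=\sum_{(b,c,b')}-w_{bc}w_{b'c}\,\phi(b').$$
If $(b,c,b')$ is an edge of $\Gamma_a$, its term equals $w_{ab}\phi_a(b')$ by (L3). Sorting the wedges into links by (L2) therefore gives
\begin{equation}\label{eq:mean}
n_{010}\,\phi(b)=\sum_{a<b}w_{ab}\,(M_a\phi_a)(b).
\end{equation}
Take the inner product with $\phi$. As $\sum_a\|\phi_a\|^2=n_0\|\phi\|^2$ by (L1), all sums converge absolutely, and
\begin{equation}\label{eq:pair}
n_{010}\|\phi\|^2=\sum_a\langle M_a\phi_a,\phi_a\rangle.
\end{equation}
If $\phi\neq0$ is orthogonal to all $e_a$, then each $\phi_a$ is orthogonal to the constants, and we reach the contradiction
\[
n_{010}\|\phi\|^2\leq\sum_a\lambda_a\|\phi_a\|^2=\sum_b\Big(\sum_{a<b}\lambda_a\Big)d(b)\phi(b)^2<n_{010}\|\phi\|^2.\qedhere
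\]
\end{proof}

Thus the $e_a$ span $Z$ if $S^0$ is finite, and a dense subspace of $Z$ in general. Under a uniform hypothesis the same identity gives more (see \S\ref{sec:5}).

\begin{lem}\label{lem:uniform}
If $\sup_b\sum_{a<b}\lambda_a<n_{010}$, then every cocycle has the form $\sum_ag(a)e_a$ with $\sum_ag(a)^2\|e_a\|^2<\infty$.
\end{lem}

\section{Garland Posets}
\label{sec:3}

In this section we recall the setting of \cite[\S3]{BW} and check that it is a special case of \S\ref{sec:2}.

\begin{Definition}
A {\sf Garland poset} is a poset $S$ graded by three levels $S^{-1}$, $S^0$, $S^1$, with a sign $w_{xy}$ on each cover relation and numbers $n_0\geq1$, $n_1$, $n_{010}$, such that:
\begin{itemize}
\item[(P1)] each element of $S^0$ lies above $n_0$ elements,
\item[(P2)] each element of $S^1$ lies above $n_1$ elements of $S^{-1}$,
\item[(P3)] two distinct elements of $S^0$ with a common upper bound have $n_{010}$ common lower bounds,
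\item[(P4)] the part of $S$ above any $a\in S^{-1}$ is finite and connected,
\item[(P5)] between comparable $a\in S^{-1}$ and $c\in S^1$ lie exactly two elements $b,b'$, and $w_{ab}w_{bc}=-w_{ab'}w_{b'c}$.
\end{itemize}
\end{Definition}

The link graph $\Gamma_a$ has the elements of $S^0$ above $a$ as vertices and the wedges $(b,c,b')$ from (P5) as edges.

The global complex $(B,\fb)$ is defined in \cite{BW} as follows. Take orthonormal vectors $z_{axc}$ indexed by the chains $a\leq x\leq c$ with $a\in S^{-1}$ and $c\in S^1$. Put $z_{ax}=\sum_cz_{axc}$ and $z_x=\sum_az_{ax}$, and let $A^i$ and $B^i$ be the closed spans of the $z_{ax}$ and of the $z_x$ with $x\in S^i$. The map $\fa_i:A^{i-1}\to A^i$ sends $z_{ax}$ to $\sum_yw_{xy}z_{ay}$, where $y$ covers $x$. The map $\fb_i:B^{i-1}\to B^i$ is $\fa_i$ followed by the orthogonal projection to $B^i$. Elements of $S^{-1}\cup S^0$ which lie below no element of $S^1$ give zero vectors, and we delete them. Unwinding these definitions (see \S\ref{sec:5}) gives:

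\begin{lem}\label{lem:dictionary}
Identify $\sum_b\phi(b)z_b\in B^0$ with $\phi$. Then the squared norm on $B^0$ is $n_0\|\phi\|^2$, the kernel of $\fb_1$ is $Z$, and the image of $\fb_0$ consists of the sums $\sum_ag(a)e_a$ with $\sum_ag(a)^2\|e_a\|^2<\infty$.
\end{lem}

In \cite{BW} the homology $\ker\fb_1/\ima\fb_0$ is identified with the harmonic space $\ker\fb_0^*\cap\ker\fb_1$. The two agree for finite posets. We prove the theorem for both.

\begin{prop}\label{prop:poset}
Let $S$ be a Garland poset.
\begin{itemize}
\item[(i)] If $\alpha_a>\frac{n_0-n_{010}}{n_0}$ for every $a\in S^{-1}$, then $\ker\fb_0^*\cap\ker\fb_1=0$.
\item[(ii)] If $\inf_a\alpha_a>\frac{n_0-n_{010}}{n_0}$, then $\ker\fb_1=\ima\fb_0$.
\end{itemize}
\end{prop}

\begin{proof}
By (P4) the links are finite and connected and each $d(b)$ is finite. By (P1), (P2) and (P5) each $c$ lies above at most $2n_1$ elements of $S^0$. Now (L1) is (P1) and (L3) is (P5). Moreover (L2) is (P3), because a wedge $(b,c,b')$ is an edge of $\Gamma_a$ exactly when $a$ lies below both $b$ and $b'$. By Lemma~\ref{lem:dictionary}, (i) is Theorem~\ref{thm:main} and (ii) is Lemma~\ref{lem:uniform}.
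\end{proof}

Example~\ref{ex:range} shows that the infimum in (ii) is needed.

\section{Application to Simplicial and Cubical Complexes}
\label{sec:4}

Let $P$ be the face poset of a locally finite regular cell complex whose cells are all simplices or all cubes, and fix $k\geq1$. Orient the cells and let $w$ be the incidence numbers. For finite $P$ write $\Hom^k(P)$ for the real cohomology. For infinite $P$ the method concerns square-summable cochains, here as in \cite{BW}, and it fails for arbitrary ones (Example~\ref{ex:ordinary}). In that case we give a $k$-cell $b$ the weight $\max(d(b),1)$, let $\Hom^k(P)$ be the square-summable cocycles modulo the closure of the coboundaries of finitely supported cochains, and take all spans and sums to be closed.

The link graph of a $(k-1)$-cell $p$ has the $k$-cells above $p$ as vertices. It has one edge $(b,c,b')$ for each $(k+1)$-cell $c>p$, where $b,b'$ are the two cells between $p$ and $c$. We call its components $\Gamma_a$ {\sf geometric links} and set $w_{ab}=w_{pb}$. Then (L3) is the identity $\delta\delta=0$. Write $L_{k,P}\subseteq\Hom^k(P)$ for the span of the classes of the $e_a$ for all geometric links. This is the space of the same name in \cite{BW}, since the connecting homomorphism used there sends the component $a$ to a nonzero multiple of the class of $e_a$. If the link graph of $p$ is connected, then $e_a$ is the coboundary of $p$.

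A maximal $k$-cell is a geometric link by itself, so its indicator function represents a class in $L_{k,P}$. We may therefore ignore such cells and their one-vertex links. We take the other $k$-cells for $S^0$ and the $(k+1)$-cells for $S^1$.

\subsection{Simplicial}

A $k$-simplex has $k+1$ facets, and two facets of a $(k+1)$-simplex share exactly one $(k-1)$-face. So the geometric links form a link structure with $n_0=k+1$ and $n_{010}=1$. Theorem~\ref{thm:main} yields \cite[Corollary 4.1]{BW}:

\begin{cor}\label{cor:simplicial}
If $P$ is simplicial and every geometric link has spectral gap greater than $\frac k{k+1}$, then $\Hom^k(P)=L_{k,P}$.
\end{cor}

For connected link graphs $L_{k,P}=0$, which is Garland's theorem.

\subsection{Cubical}

Two facets $b,b'$ of a $(k+1)$-cube $c$ either share exactly one $(k-1)$-face or are opposite. In the first case $(b,c,b')$ is an edge of exactly one geometric link. The wedges of the second kind form a graph on $S^0$, whose components we call {\sf transversal links}. As in \cite{BW}, $P$ is {\sf transversally finite} if these are finite.

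Call the orientation {\sf parallel} if opposite facets of every $(k+1)$-cube have opposite incidence numbers. Then the signs $w_{ab}=1$ satisfy (L3) on each transversal link, and $e_a$ is its indicator function. Write $T_{k,P}$ for the span of the classes of these $e_a$.

A poset which is $k$-monodromy free in the sense of \cite[Definition 4.2]{BW} has a parallel orientation. Indeed, it has coordinates on its $(k+1)$-cubes which induce well defined coordinates on their facets. If we orient by these coordinates, the two facets on which the $j$th coordinate is constant have incidence numbers $(-1)^j$ and $(-1)^{j-1}$.

Each $b\in S^0$ lies in $2k$ geometric links and one transversal link. So all links together form a link structure with $n_0=2k+1$ and $n_{010}=1$. Theorem~\ref{thm:main} yields \cite[Corollary 4.3]{BW} in a stronger form:

\begin{cor}\label{cor:cubical}
Let $P$ be cubical and transversally finite with a parallel orientation. If for each $b\in S^0$ the spectral gaps of the $2k+1$ links through $b$ add up to more than $2k$, then $\Hom^k(P)=L_{k,P}+T_{k,P}$. In particular this holds if every gap is greater than $\frac{2k}{2k+1}$.
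\end{cor}

If the gap condition in either corollary holds uniformly, then by Lemma~\ref{lem:uniform} every cocycle is itself a convergent sum of multiples of the $e_a$.

\section{Proofs}
\label{sec:5}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Put $\varepsilon=n_{010}-\sup_b\sum_{a<b}\lambda_a$ and $u_a=e_a/\|e_a\|$. For $\phi\in Z$ the projection of $\phi_a$ to the constants has norm $|\langle\phi,u_a\rangle|$. Hence
$$\langle M_a\phi_a,\phi_a\rangle\leq\lambda_a\|\phi_a\|^2+(1-\lambda_a)\langle\phi,u_a\rangle^2.$$
Since $1-\lambda_a\leq2$, equation \eqref{eq:pair} gives
$$\varepsilon\|\phi\|^2\leq2\sum_a\langle\phi,u_a\rangle^2\leq2n_0\|\phi\|^2.$$
So the map $\phi\mapsto(\langle\phi,u_a\rangle)_a$ from $Z$ to $\ell^2(S^{-1})$ is bounded and bounded below. Its adjoint $h\mapsto\sum_ah(a)u_a$ is therefore onto $Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dictionary}]
The vector $z_b$ is the sum of $n_0$ orthogonal vectors $z_{ab}$ of squared length $d(b)$. So it has squared length $n_0d(b)$, and $z_{ab}$ projects to $z_b/n_0$. Likewise $z_{ac}$ projects to $z_c/n_1$. Hence
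$$\fb_0z_a=\frac1{n_0}\,e_a\qquad\text{and}\qquad\fb_1z_b=\frac{n_0}{n_1}\sum_{c>b}w_{bc}z_c.$$
Finally the $z_a$ are orthogonal, and the squared length of $z_a$ is the number of edges of $\Gamma_a$, which is $\|e_a\|^2/2$.
\end{proof}

Nothing above depends on the rest of this section, which recovers the intermediate statements of \cite{BW}. A {\sf Garland structure} is an exact three-term complex $(A,\fa)$ of Hilbert spaces with closed subspaces $B^i\subseteq A^i$ such that $B^{-1}=A^{-1}$ and the maps $\fb_i=\fp_{B^i}\fa_i$ make $B$ a complex. Here $\fp$ denotes orthogonal projection. Let $\alpha$ be the infimum of $\|\fa_1\phi\|^2$ over the unit vectors of $\ker\fa_0^*$, and $\beta$ its supremum over the unit vectors of $\ker\fb_1$.

\begin{prop}[{\cite[Theorem 2.2]{BW}}]
If $\beta<\alpha$, then $B$ is exact.
\end{prop}

\begin{proof}
Put $K=\ker\fb_1$ and $N=\ker\fa_1=\ima\fa_0$, and assume $K\neq0$. For $\phi\in K$ the vector $\psi=\phi-\fp_N\phi$ lies in $\ker\fa_0^*$ and has $\fa_1\psi=\fa_1\phi$. Thus $\|\psi\|^2\leq\frac\beta\alpha\|\phi\|^2$. So $\fp_N$ is bounded below on $K$, and its adjoint $\fp_K:N\to K$ is onto. Since $\fp_K\fa_0=\fp_K\fb_0=\fb_0$ we get $K=\ima\fb_0$. If exactness is read in the harmonic sense, replace the images by their closures.
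\end{proof}

For a Garland poset, identify a function $f$ on $\Gamma_a$ with $\sum_bw_{ab}f(b)z_{ab}$. Then $\fa_0$ is $\sqrt2$ times an isometry onto the locally constant functions, and $\fa_1^*\fa_1=\bigoplus_a(1-M_a)$. So $(A,B,\fa)$ is a Garland structure with $\alpha=\inf_a\alpha_a$. A cocycle $\phi$ corresponds to $(\phi_a)_a$, of squared norm $n_0\|\phi\|^2$, and \eqref{eq:pair} says that $\|\fa_1\phi\|^2=(n_0-n_{010})\|\phi\|^2$. So $\beta=\frac{n_0-n_{010}}{n_0}$, for this structure and for any substructure, whenever there is a nonzero cocycle. These are the remaining assertions of \cite[Proposition 3.4]{BW}.

\section{Examples}
\label{sec:6}

\subsection{Moment angle complexes}

For a simplicial complex $K$ on a finite set $V$, let $X_K$ consist of the faces of $[0,1]^V$ whose free coordinates form a face of $K$. An ordering of $V$ gives a parallel orientation. It is observed in \cite[\S6.1]{BW} that the bound $\frac{2k}{2k+1}$ is rarely met here, because the transversal links are graphs of $m$-cubes and have gap $2/m$. The summed condition is met much more often.

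\begin{Example}
Let $K$ be the independence complex of a matroid of rank greater than $k$. The link graph of a $(k-1)$-cube with free coordinates $\sigma$ is complete multipartite. Its parts are the parallel classes of the contraction by $\sigma$, and there are at least two. In particular it is connected. As in \cite{ALOV}, its adjacency form is nonpositive on the hyperplane $\sum_bf(b)=0$, so $\lambda_a\leq0$. The $2k$ geometric gaps at a $k$-cube are thus at least $1$ each, and the transversal gap is positive. By Corollary~\ref{cor:cubical} the transversal classes span $\Hom^k(X_K)$.
\end{Example}

\subsection{Infinite complexes}

The next two examples, both with $k=1$, show that the conventions of \S\ref{sec:3} and \S\ref{sec:4} lose nothing: the stronger readings of the theorem are false.

\begin{Example}\label{ex:ordinary}
The building of $\mathrm{SL}_3(\QQ_2)$ is a contractible $2$-complex whose vertex links are incidence graphs of the Fano plane (see \cite{AB}). These have gap $1-\sqrt2/3>\frac12$. The infinite cyclic group generated by $\mathrm{diag}(2,1,\frac12)$ is discrete and torsion free, so it acts freely, and it preserves vertex types. The quotient is a locally finite simplicial poset with the same links. Its ordinary first cohomology is $\RR$, although all link classes vanish.
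\end{Example}

\begin{Example}\label{ex:range}
Let $P_N$ be the boundary of the octahedron on $x_\pm,y_\pm,z_\pm$ with the triangles $x_+y_+z_+$ and $x_-y_-z_-$ each taken $N$ times. Every vertex link is a $4$-cycle with one edge of multiplicity $N$. Its averaging operator has eigenvalues $\pm1$ and $\pm\frac{N-1}{2(N+1)}$, so its gap is $\frac12+\frac1{N+1}$. The disjoint union of all $P_N$ is thus a Garland poset with $n_0=2$ and $n_{010}=1$ to which Proposition~\ref{prop:poset}(i) applies.

Let $h$ be $1/N$ on $x_+,y_+,z_+\in P_N$ and $0$ on the other vertices. The cocycle $\phi=\delta h$ has $\|\phi\|^2=\sum_N12/N^2<\infty$. If $\phi=\sum_ag(a)e_a=\delta g$, then $g-h$ is constant on each $P_N$, so $|g(a)|\geq\frac1{2N}$ at some vertex $a$ of $P_N$. Since $\|e_a\|^2=2(N+3)$ there, $\sum_ag(a)^2\|e_a\|^2$ diverges. Hence $\ker\fb_1\neq\ima\fb_0$.
\end{Example}

\end{document}
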